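\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Strongly Coisotropic Subvarieties \\ of Grassmannians via Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{open}{Question}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\aff}[1]{\boldsymbol{#1}}

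\begin{document}
\maketitle

\begin{abstract}
Kohn and Mathews proved that the subvarieties of a Grassmannian whose conormal vectors have rank at most one are exactly the higher associated varieties of projective varieties.
We give a short proof that treats all codimensions and both implications by the same argument.
It uses the product rule, generic smoothness and a dimension count.
It assumes neither the hypersurface case, due to Gel'fand, Kapranov and Zelevinsky, nor the biduality theorem. Both come out as consequences.
\end{abstract}

\section{Introduction}
A classical way to study a projective variety is through the linear spaces in special position to it.
Cayley~\cite{cayley} described a space curve by the lines meeting it, and Chow and van der Waerden~\cite{chow} carried this over to all dimensions.
The projectively dual variety records the tangent hyperplanes instead.
These constructions belong to one series.
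For an irreducible variety $X \subsetneq \PP^n$ and $0 \leq \ell \leq n-1$, the $\ell$-th \emph{higher associated variety} of $X$ is
\[
\cG_\ell(X) := \overline{\left\lbrace L \mid \exists x \in \Reg(X) \cap L : L + \TT_{X,x} \neq \PP^n \right\rbrace} \subset \Gr(\ell, \PP^n).
\]
Here $\TT_{X,x}$ is the embedded tangent space and $+$ is the projective span, so the condition says that $L$ meets $X$ non-transversely at a smooth point.

Gel'fand, Kapranov and Zelevinsky~\cite[Ch.~4, Thm.~3.14]{gkz} determined which hypersurfaces in Grassmannians arise in this way.
Kohn and Mathews~\cite{km} extended their answer to every codimension.
Their proof has three cases.
For hypersurfaces it quotes~\cite{gkz}.
In higher codimension it distinguishes two types, according to the two rulings of a Segre variety.
One type is settled by three dimension estimates, and the other is reduced to it by the biduality theorem.
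The proof that $\cG_\ell(X)$ satisfies the criterion also has three cases, and it relies on knowing for which $\ell$ this variety is a hypersurface.

We give a proof without cases and without these inputs.
The statements are in Subsection~\ref{ssec:results}, followed by an open question in Subsection~\ref{ssec:open} and a discussion of earlier work in Subsection~\ref{ssec:related}.
Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:coiso} contains the proofs.

\subsection{Results}
\label{ssec:results}
We work over an algebraically closed field $\KK$ of characteristic zero.
Cotangent vectors of a Grassmannian are homomorphisms (see Subsection~\ref{ssec:grass}), so they have a rank.
As in~\cite{km}, an irreducible subvariety $\Sigma \subset \Gr(\ell,\PP^n)$ of positive codimension is \emph{strongly coisotropic} if all conormal vectors at all its smooth points have rank at most one.

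\begin{thm}[Kohn--Mathews {\cite[Thm.~1]{km}}]
\label{thm:main}
The strongly coisotropic subvarieties of $\Gr(\ell,\PP^n)$ are precisely the varieties $\cG_\ell(X)$ with $X \subsetneq \PP^n$ irreducible.
\hfill \emph{(Proof in Subsection~\ref{ssec:char})}
\end{thm}

The idea is to compare $X$ and $\Sigma$ on a variety of flags.
Up to scaling, a cotangent vector of rank one at $L$ is a flag $x \in L \subset H$, where $x$ is a point and $H$ is a hyperplane.
The flags with $H$ tangent to $X$ at $x$ form an irreducible variety of dimension $\dim \Gr(\ell,\PP^n)-1$, whatever the dimension of $X$.
The conormal directions of $\Sigma$ form an irreducible variety of that same dimension, whatever the dimension of $\Sigma$.
So an inclusion between the two is an equality, and the product rule supplies the inclusion.

\begin{example}
Consider lines in $\PP^3$.
To choose a flag $x \in L \subset H$ with $H$ tangent to $X$ at $x$, we pick first $x$, then $H$, then $L$.
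This takes $2+0+1$ parameters for a surface, $1+1+1$ for a curve, and $0+2+1$ for a point.
The total is always $3 = \dim \Gr(1,\PP^3)-1$.
When $X$ is a point, $\cG_1(X)$ is only a surface, but each of its lines carries a pencil of flags.
This pencil is the projectivized conormal space.
$\hfill\diamondsuit$
\end{example}

The argument also shows that $\cG_\ell(X)$ determines $X$, and it recovers the following known facts (see~\cite{wallace,kohn,km}).
We write $X^\vee \subset (\PP^n)^\ast$ for the projectively dual variety, and $\Sigma^\perp$ for the image of $\Sigma$ under the isomorphism $\Gr(\ell,\PP^n) \cong \Gr(n-\ell-1,(\PP^n)^\ast)$, $L \mapsto L^\vee$.

\begin{cor}
\label{cor:main}
Let $X \subsetneq \PP^n$ be irreducible.
\hfill \emph{(Proof in Subsection~\ref{ssec:dual})}
\begin{enumerate}
\item We have $\cG_\ell(X)^\perp = \cG_{n-\ell-1}(X^\vee)$ and $(X^\vee)^\vee = X$.
\item The codimension of $\cG_\ell(X)$ is $\max \lbrace 1, \; \codim X - \ell, \; \ell+1-\dim X^\vee \rbrace$.
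\end{enumerate}
\end{cor}

\subsection{Open problems}
\label{ssec:open}
Kohn and Mathews call $\Sigma$ \emph{coisotropic} if its conormal spaces are limits of spaces spanned by homomorphisms of rank one, and they ask for a geometric description of such varieties.
We do not settle this.
Lemma~\ref{lem:key} still applies to their conormal directions of rank one, but in general there are too few of these for the dimension count.

\begin{open}
Which families of flags $x \in L \subset H$ occur as the rank one conormal directions of a coisotropic variety?
\end{open}

\subsection{Related work}
\label{ssec:related}
For hypersurfaces, Theorem~\ref{thm:main} has two earlier proofs.
The one in~\cite[Ch.~4]{gkz} passes through conormal and Lagrangian varieties.
It is the closest to ours in spirit, and the idea of reading off $X$ from the conormal vectors of $\Sigma$ goes back to it.
Kohn~\cite{kohn} replaced the Lagrangian varieties by the Cayley trick, which expresses $\cG_\ell(X)$ through the dual of a Segre product.
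Pratt~\cite{pratt} recently extended the result of~\cite{gkz} to hypersurfaces with conormal vectors of higher rank.
The only proof of Theorem~\ref{thm:main} written for arbitrary codimension that we know of is the one in~\cite{km}.

Our ingredients are not new.
The flags $x \in L \subset H$ underlie Brylinski's microlocal study of the Radon transform~\cite[Lemme~5.6]{brylinski}.
As recalled by Patel and Shuddhodan~\cite[Sec.~2.2]{ps}, the corresponding variety embeds into the cotangent bundle of the Grassmannian and fibers over that of $\PP^n$ with relative dimension $\ell(n-\ell-1)$.
Together with the theory of conic Lagrangian subvarieties, this offers a symplectic route to Theorem~\ref{thm:main}.
The tangent relation~\eqref{eq:product} below is standard, and is also a main tool in~\cite{km}.
Finally, combining generic smoothness with a comparison of dimensions is the pattern of the classical proof of biduality; see~\cite{wallace,kleiman}.
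Our contribution is to run that pattern directly on flags, where it proves all of Theorem~\ref{thm:main} with no symplectic geometry and no prior duality theory.

\section{Preliminaries}
\label{sec:prelim}
Let $V := \KK^{n+1}$.
A projective subspace $L \subset \PP^n$ corresponds to a linear subspace $\aff{L} \subset V$, which we print in bold.

\subsection{Varieties}
Varieties are reduced and non-empty, and $\Reg(X)$ is the smooth locus of $X$.
A property holds at a \emph{general} point if it holds on a dense open subset.
For $X \subset \PP^n$ and $x \in \Reg(X)$, the Zariski tangent space $T_{X,x}$ consists of the maps $\xi \in \Hom(\aff{x}, V/\aff{x})$ with image in $\aff{\TT}_{X,x}/\aff{x}$.

Apart from basic facts on dimension, we quote only \emph{generic smoothness}~\cite[Ch.~III, Prop.~10.4 and Lem.~10.5]{hartshorne}:
if $f: Z \to Y$ is a dominant morphism of irreducible varieties over $\KK$, then a general $z \in Z$ is a smooth point, $f(z)$ is a smooth point of $Y$, and the differential $T_{Z,z} \to T_{Y,f(z)}$ is surjective.
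This is our only use of characteristic zero.

\subsection{Grassmannians}
\label{ssec:grass}
We abbreviate $G := \Gr(\ell,\PP^n)$, so $\dim G = (\ell+1)(n-\ell)$.
Given $L \in G$, choose a complement $W \cong V/\aff{L}$ of $\aff{L}$ in $V$.
The graphs of the linear maps $A: \aff{L} \to W$ form an affine chart of $G$ centered at $L$.
This chart gives the usual identification $T_{G,L} = \Hom(\aff{L}, V/\aff{L})$.
The cotangent space is then $\Hom(V/\aff{L},\aff{L})$, via the pairing $(\eta,\varphi) \mapsto \tr(\eta \circ \varphi)$.
The \emph{conormal space} $N^\ast_{\Sigma,L}$ of a subvariety $\Sigma \subset G$ at a smooth point $L$ is the annihilator of $T_{\Sigma,L}$.

A cotangent vector of rank one has the form $v \otimes h: u \mapsto h(u)v$, with non-zero $v \in \aff{L}$ and $h \in (V/\aff{L})^\ast$.
It pairs with $\varphi \in T_{G,L}$ by
\begin{equation}
\label{eq:pairing}
\tr\big((v \otimes h) \circ \varphi\big) = h(\varphi(v)).
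\end{equation}
Up to scaling, $v \otimes h$ amounts to the point $x$ spanned by $v$ and the hyperplane $H$ defined by $h$.
Thus the Segre embedding in each fiber identifies the flag variety
\[
\cF := \lbrace (x,L,H) \mid x \in L \subset H \rbrace \subset \PP^n \times G \times (\PP^n)^\ast
\]
with the closed subvariety of rank one directions in the bundle $\PP(T^\ast G)$ of cotangent directions.
We regard $\cF$ as a subvariety of $\PP(T^\ast G)$ from now on.

\section{Strongly Coisotropic Varieties}
\label{sec:coiso}

\subsection{Tangent Flags and Conormal Directions}

\begin{defn}
For irreducible varieties $X \subset \PP^n$ and $\Sigma \subset G$, we set
\begin{align*}
\cF^0_\ell(X) &:= \lbrace (x,L,H) \in \cF \mid x \in \Reg(X), \; \TT_{X,x} \subset H \rbrace, \\
\cN^0(\Sigma) &:= \lbrace (L,[\eta]) \in \PP(T^\ast G) \mid L \in \Reg(\Sigma), \; \eta \in N^\ast_{\Sigma,L} \setminus \lbrace 0 \rbrace \rbrace.
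\end{align*}
These sets are locally closed.
Their Zariski closures are $\cF_\ell(X)$ and $\cN(\Sigma)$.
\end{defn}

Let $X \neq \PP^n$ and $\Sigma \neq G$.
Then $\cF_\ell(X)$ projects onto $X$ and $\cN(\Sigma)$ projects onto $\Sigma$.
Both sides of Theorem~\ref{thm:main} can be expressed in these terms:
\begin{itemize}
\item $\cG_\ell(X)$ is the image of $\cF_\ell(X)$ in $G$, because $L + \TT_{X,x} \neq \PP^n$ means that some hyperplane contains both $L$ and $\TT_{X,x}$.
\item $\Sigma$ is strongly coisotropic if and only if $\cN(\Sigma) \subset \cF$, because $\cF$ is closed.
\end{itemize}

\begin{lem}
\label{lem:dim}
For irreducible $X \subsetneq \PP^n$ and $\Sigma \subsetneq G$, both $\cF_\ell(X)$ and $\cN(\Sigma)$ are irreducible of dimension $\dim G - 1$.
\end{lem}

\begin{proof}
The set $\cN^0(\Sigma)$ is a projective bundle over $\Reg(\Sigma)$ with fibers of dimension $\codim \Sigma - 1$, which proves the claim for $\cN(\Sigma)$.
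Likewise, the pairs $(x,H)$ with $\TT_{X,x} \subset H$ form a projective bundle over $\Reg(X)$ of total dimension $n-1$.
Over these pairs, $\cF^0_\ell(X)$ is the Grassmann bundle of $\ell$-dimensional subspaces $\aff{L}/\aff{x}$ of the $(n-1)$-dimensional space $\aff{H}/\aff{x}$.
So it is irreducible of dimension
\[
(n-1) + \ell(n-1-\ell) = (\ell+1)(n-\ell)-1. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:key}
Let $Z \subset \cF$ be an irreducible closed subvariety, with images $X \subset \PP^n$ and $\Sigma \subset G$.
A general point of $Z$ lies in $\cF^0_\ell(X)$ if and only if it lies in $\cN^0(\Sigma)$.
\end{lem}

\begin{proof}
Let $z = (x,L,H) \in Z$ be general, represented by $v \otimes h$.
A tangent vector to $Z$ at $z$ projects to some $\xi \in T_{X,x}$ and some $\varphi \in T_{\Sigma,L}$.
We differentiate the condition that the point stays on the subspace.
Represent the points near $x$ by vectors $u+w \in \aff{L} \oplus W$ in an affine hyperplane through $v$ that misses the origin.
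Such a point lies on the graph of $A$ exactly when $w = Au$.
At $(u,w,A) = (v,0,0)$ the product rule gives $dw = (dA)v$, that is,
\begin{equation}
\label{eq:product}
\xi(v) \equiv \varphi(v) \mod \aff{L}.
\end{equation}
Since $h$ vanishes on $\aff{L}$, we obtain $h(\xi(v)) = h(\varphi(v))$.

By generic smoothness, $x$ and $L$ are smooth points of $X$ and $\Sigma$, and as the tangent vector runs through $T_{Z,z}$, its projections run through all of $T_{X,x}$ and all of $T_{\Sigma,L}$.
Therefore
\[
h(\xi(v)) = 0 \ \text{ for all } \xi \in T_{X,x}
\quad \Longleftrightarrow \quad
h(\varphi(v)) = 0 \ \text{ for all } \varphi \in T_{\Sigma,L}.
\]
The left side says that $\TT_{X,x} \subset H$.
By~\eqref{eq:pairing}, the right side says that $v \otimes h \in N^\ast_{\Sigma,L}$.
\end{proof}

\subsection{The Characterization}
\label{ssec:char}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X \subsetneq \PP^n$ be irreducible, and take $Z := \cF_\ell(X)$.
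Its images are $X$ and $\Sigma := \cG_\ell(X)$.
By Lemma~\ref{lem:dim}, $\Sigma$ is irreducible and $\dim \Sigma \leq \dim Z < \dim G$.
A general point of $Z$ lies in $\cF^0_\ell(X)$, so Lemma~\ref{lem:key} gives $Z \subset \cN(\Sigma)$.
By Lemma~\ref{lem:dim} this is an equality:
\begin{equation}
\label{eq:main}
\cN(\cG_\ell(X)) = \cF_\ell(X).
\end{equation}
In particular $\cN(\Sigma) \subset \cF$, so $\Sigma$ is strongly coisotropic.

Conversely, let $\Sigma$ be strongly coisotropic, and take $Z := \cN(\Sigma) \subset \cF$.
Its image in $G$ is $\Sigma$. Let $X$ be its image in $\PP^n$, which is irreducible.
A general point of $Z$ lies in $\cN^0(\Sigma)$, so Lemma~\ref{lem:key} gives $Z \subset \cF_\ell(X)$.
In particular $X$ has a tangent hyperplane, so $X \neq \PP^n$.
By Lemma~\ref{lem:dim} the inclusion is an equality, and projecting to $G$ yields $\Sigma = \cG_\ell(X)$.
\end{proof}

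Projecting~\eqref{eq:main} to $\PP^n$ shows that $\cG_\ell(X)$ determines $X$.

\subsection{Duality and Codimension}
\label{ssec:dual}
This subsection is not needed for Theorem~\ref{thm:main}.
It shows how the facts that enter the proof in~\cite{km} follow from~\eqref{eq:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\Sigma := \cG_\ell(X)$.
The annihilator of the graph of $A$ is the graph of $-A^\ast$.
Hence $L \mapsto L^\vee$ acts on cotangent vectors by $\eta \mapsto -\eta^\ast$.
This preserves ranks and reverses flags: $(x,L,H) \mapsto (H^\vee, L^\vee, x^\vee)$.
So $\Sigma^\perp$ is strongly coisotropic, and $\Sigma^\perp = \cG_{n-\ell-1}(Y)$ for some irreducible $Y \subsetneq (\PP^n)^\ast$.
Applying~\eqref{eq:main} to $X$ and to $Y$, we see that the flags in $\cF_{n-\ell-1}(Y)$ are the reversals of those in $\cF_\ell(X)$.
Their first entries give $Y = X^\vee$, and their last entries give $Y^\vee = X$.
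This proves the first part.

For the second part, let $(x,L,H) \in \cF_\ell(X)$ be general.
By~\eqref{eq:main}, the fiber of $\cF_\ell(X)$ over $L$ is $\PP(N^\ast_{\Sigma,L})$, a linear space of dimension $\codim \Sigma - 1$ consisting of rank one maps.
The sum of two rank one maps with different images and different kernels has rank two.
So any two flags in this fiber share their point or their hyperplane, and hence all of them share $x$ or all of them share $H$.
Thus $\codim \Sigma - 1 = \max \lbrace a,b \rbrace$, where $a$ and $b$ are the dimensions of the subsets of the fiber with point $x$ and with hyperplane $H$, respectively.

Since $x$ is smooth, the first subset is given by the hyperplanes containing $L + \TT_{X,x}$.
As $L$ is general between $x$ and $H$, this span has dimension $\min \lbrace n-1, \ell + \dim X \rbrace$.
Hence $a = \max \lbrace 0, \codim X - \ell - 1 \rbrace$.
The same computation for the reversed flag, which is general in $\cF_{n-\ell-1}(X^\vee)$, gives $b = \max \lbrace 0, \ell - \dim X^\vee \rbrace$.
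\end{proof}

\end{document}
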